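# A SHORT PROOF OF THE INVARIANCE PRINCIPLE FOR VARIATIONS OF A STOCHASTIC HEAT EQUATION

Claude

*Autonomous unpublished manuscript*

Observed at one point in space, the solution to the stochastic heat equation is a Gaussian process $F$. Swanson's invariance principle asserts that sums of centered, possibly random, functions of the increments of $F$ converge to a Brownian motion independent of $F$. We give a short proof, based on two applications of an elementary covariance inequality for Gaussian vectors. For random functions, the published statement omits a Lindeberg condition and is false without it. We show that this condition is necessary and sufficient, so our proof covers every case in which the published conclusion is true.

**1. Introduction.** Consider the equation $u_t=\frac12u_{xx}+\dot W$ on the real line, started from zero and driven by a space-time white noise. If $p$ is the heat kernel, then the solution at the origin is

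$$F(t)=\int_{[0,t]\times\mathbb R}p(t-r,y)\,W(dr\times dy).$$

Any other site gives a process with the same law. For $n\in\mathbb N$, put $\Delta F_j=F(j/n)-F((j-1)/n)$ and $\sigma_j^2=E\Delta F_j^2$. Given independent random functions $h_j$, independent of $F$, define

$$Y_j=\sigma_j^2h_j(\sigma_j^{-1}\Delta F_j),\qquad B_n(t)=\sum_{j=1}^{\lfloor nt\rfloor}Y_j. \tag{1.1}$$

The main theorem of Swanson [18, Theorem 3.8] concerns functions $h_j$ that are centered and have a Lipschitz derivative; the exact hypotheses are recalled in Remark 3.2. It states that if there is a constant $\kappa$ with

$$\lim_{n\to\infty}E|B_n(t)-B_n(s)|^2=\kappa^2(t-s)\qquad\text{for all }0\le s<t, \tag{1.2}$$

then $(F,B_n)\Rightarrow(F,\kappa B)$ in the Skorohod space, where $B$ is a standard Brownian motion independent of $F$. The choice $h_j(x)=(-1)^j(x^2-1)$ produces the Brownian motion in the change of variable formula of Burdzy and Swanson [5].

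This statement needs one correction. Its hypotheses control only second moments of the random functions, and Section 4.2 shows that they allow $B_n\to0$ while $\kappa>0$. What is missing is the Lindeberg condition

$$\lim_{n\to\infty}\sum_{j=1}^{\lfloor nT\rfloor}E[Y_j^2\,1_{\{|Y_j|>\varepsilon\}}]=0\qquad\text{for all }\varepsilon,T>0. \tag{1.3}$$

It is automatic when the $h_j$ are nonrandom or identically distributed (Proposition 4.1). Theorem 3.5 proves the invariance principle under (1.3), and Proposition 3.6 shows that the conclusion fails whenever (1.3) does. Our other hypotheses are weaker than those of [18]: the derivative $h_j'$ need not be Lipschitz, and any polynomial growth is allowed.

The proof in [18] begins with three estimates for products of four functions of correlated normal variables. These are summed, case by case, to bound a fourth moment. A coupling built from the white noise then yields normality and independent increments, and a separate regression argument yields independence from $F$.

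For nonrandom functions, later work offers a second route, through the theorem of Breuer and Major [4]. One expands in Hermite polynomials and obtains the finite-dimensional limits from the fourth moment theorem of Nualart and Peccati [16]. See Harnett and Nualart [7] for self-similar processes, and Bardet and Surgailis [1] for nonstationary arrays. Nourdin and Nualart [15] derive tightness from Meyer's inequalities. Their moment assumption has recently been removed; see Mansanarez, Poly and Zheng [10], Milesis and Zheng [12] and Ben Hariz [2]. These results allow much rougher functions than ours, but they do not treat random ones.

We use the derivative of $h_j$ in place of all these tools. Lemma 2.2 bounds the covariance of two functions of a Gaussian vector in terms of their gradients. Applied to two complex exponentials, it shows that an increment of $B_n$ is asymptotically independent of its past and of the whole path of $F$, jointly. Applied to a sum and its cube, it bounds the fourth moment in one display. A process with independent increments and such a fourth moment bound is Gaussian. Beyond this lemma, we need only Doob's inequality, Lyapunov's central limit theorem and the usual tightness criterion. The white noise serves only to compute the covariance of $F$.

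The individual ingredients are known. The identity behind Lemma 2.2 is classical; see Houdré, Pérez-Abreu and Surgailis [8]. Covariance bounds for exponentials are the basis of the invariance principle of Newman and Wright [14] for associated sequences, and Shashkin [17] proved bounds of that kind for Gaussian systems. Closing a moment estimate through a covariance identity is a familiar device in Stein's method, as in Chatterjee [6]. The dyadic maximal estimate is standard; see Móricz [13]. Identifying the limit through asymptotically independent increments follows Billingsley [3, Section 19] and McLeish [11]. Our contribution is the short argument that results from combining them, together with the sharp form of the theorem.

**2. Covariance estimates.** By the semigroup property of $p$, the centered Gaussian process $F$ has covariance

$$EF(s)F(t)=\int_0^{s\wedge t}p(s+t-2r,0)\,dr=\frac{\sqrt{s+t}-\sqrt{|t-s|}}{\sqrt{2\pi}}. \tag{2.1}$$

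Concavity of the square root gives $E|F(t)-F(s)|^2\le|t-s|^{1/2}$, so we may take $F$ to be continuous. Write $c_{ij}=E[\Delta F_i\Delta F_j]$.

LEMMA 2.1. *For all $n,i\ge1$, all integers $m\ge0$ and all real $r\ge0$,*

$$0<\sigma_i^2\le n^{-1/2},\qquad\sum_{j\ge1}|c_{ij}|\le2n^{-1/2}, \tag{2.2}$$

*and*

$$\sum_{j\ge1}|E[F(r)\Delta F_j]|\le2\sqrt r,\qquad\sum_{k\le m<j}|c_{kj}|\le2\sqrt{m/n}. \tag{2.3}$$

PROOF. Let $\gamma_0=-2$, and let $\gamma_k=2\sqrt k-\sqrt{k-1}-\sqrt{k+1}$ for $k\ge1$. Taking differences in (2.1) gives

$$c_{ij}=-(2\pi n)^{-1/2}(\gamma_{i+j-1}+\gamma_{|i-j|}). \tag{2.4}$$

For $k\ge1$ we have $\gamma_k>0$, and $\sum_{k\ge1}\gamma_k=1$ by telescoping. Thus $\sigma_i^2=(2\pi n)^{-1/2}(2-\gamma_{2i-1})$ and $\sum_j|c_{ij}|\le5(2\pi n)^{-1/2}$, which proves (2.2).

The nonnegative function $t\mapsto EF(r)F(t)$ increases on $[0,r]$ and decreases on $[r,\infty)$. Its total variation is therefore at most $2EF(r)^2\le2\sqrt r$. This is the first bound in (2.3). The second follows from the first, because $c_{kj}<0$ for $k<j$, so that $\sum_{k\le m}|c_{kj}|=|E[F(m/n)\Delta F_j]|$ when $j>m$. $\square$

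For complex random variables, we write $\operatorname{Cov}(U,V)=E[UV]-EU\,EV$.

LEMMA 2.2. *Let $Z$ be a centered Gaussian vector in $\mathbb R^d$, possibly degenerate. Let $\Phi,\Psi:\mathbb R^d\to\mathbb C$ be $C^1$ functions whose gradients grow at most polynomially. If $1<a,b<\infty$ and $1/a+1/b=1$, then*

$$|\operatorname{Cov}(\Phi(Z),\Psi(Z))|\le\sum_{i,j}|E[Z_iZ_j]|\,\|\partial_i\Phi(Z)\|_a\,\|\partial_j\Psi(Z)\|_b. \tag{2.5}$$

PROOF. Take an independent copy $Z'$ of $Z$, and set

$$Z^\theta=Z\cos\theta+Z'\sin\theta,\qquad\hat Z^\theta=-Z\sin\theta+Z'\cos\theta.$$

These are again independent copies of $Z$, and $Z=Z^\theta\cos\theta-\hat Z^\theta\sin\theta$. The covariance in (2.5) equals $E[\Phi(Z)(\Psi(Z^0)-\Psi(Z^{\pi/2}))]$, which is

$$-\int_0^{\pi/2}\sum_jE[\Phi(Z)\,\partial_j\Psi(Z^\theta)\,\hat Z_j^\theta]\,d\theta=\int_0^{\pi/2}\sin\theta\sum_{i,j}E[Z_iZ_j]\,E[\partial_i\Phi(Z)\,\partial_j\Psi(Z^\theta)]\,d\theta.$$

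Here we applied the Gaussian integration by parts formula $E[Z_jf(Z)]=\sum_iE[Z_iZ_j]E[\partial_if(Z)]$ to $\hat Z^\theta$, with $Z^\theta$ held fixed. Hölder's inequality finishes the proof. $\square$

**3. Main result.** The following hypothesis is in force throughout this section.

ASSUMPTION 3.1. The processes $\{h_j(x):x\in\mathbb R\}$, $j\ge1$, are independent of one another and of $F$, and their paths are almost surely $C^1$. If $\chi$ is standard normal and independent of $h_j$, then $Eh_j(\chi)=0$. For some $q\ge0$, the random variables

$$K_j=\sup_{x\in\mathbb R}\frac{|h_j(x)|+|h_j'(x)|}{(1+|x|)^q}$$

satisfy $\sup_jEK_j^2<\infty$.

REMARK 3.2. The hypotheses of [18, Theorem 3.8] include the same independence, differentiability and centering. They also require a constant $L$ such that:

(i) $h_j'$ has a Lipschitz constant $L_j$, and $Eh_j(0)^2$, $Eh_j'(0)^2$ and $EL_j^2$ are at most $L$;

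(ii) $|Eh_i(\chi)h_j(\chi')|\le L|E\chi\chi'|$ for jointly Gaussian standard normal variables $\chi,\chi'$ independent of the functions.

By (i), we have $K_j\le|h_j(0)|+|h_j'(0)|+L_j$ with $q=2$, so Assumption 3.1 holds. We never use (ii).

Unless stated otherwise, $C$ denotes constants depending only on $q$ and $\sup_jEK_j^2$. Let $X_j=\sigma_j^{-1}\Delta F_j$ and $g_j(x)=\sigma_j^2h_j(\sigma_j^{-1}x)$, so that $Y_j=g_j(\Delta F_j)$. By (2.2),

$$|Y_j|\le n^{-1/2}K_j(1+|X_j|)^q,\qquad|g_j'(\Delta F_j)|\le n^{-1/4}K_j(1+|X_j|)^q. \tag{3.1}$$

The $Y_j$ have mean zero and are conditionally independent given $F$. Since $K_j$ is independent of $F$, the variables $v_j=E[Y_j^2\mid F]$ satisfy

$$\|v_j\|_2\le C/n. \tag{3.2}$$

LEMMA 3.3. *Fix $0\le s<t$, times $r_1,\dots,r_d\ge0$ and $s_1,\dots,s_d\in[0,s]$, and real numbers $\alpha_k,\beta_k,\lambda$. Let*

$$U=\exp\Big\{\mathrm i\sum_{k=1}^d\big(\alpha_kF(r_k)+\beta_kB_n(s_k)\big)\Big\},\qquad V=\exp\{\mathrm i\lambda(B_n(t)-B_n(s))\}.$$

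*Then $\operatorname{Cov}(U,V)\to0$ as $n\to\infty$.*

PROOF. In this proof, $C$ may also depend on the numbers just fixed. Let $m=\lfloor ns\rfloor$ and $\mathcal H=\sigma(h_j:j\ge1)$. The variable $E[U\mid\mathcal H]$ depends only on the $h_j$ with $j\le m$, and $E[V\mid\mathcal H]$ only on those with $j>m$. These two variables are therefore independent, and

$$\operatorname{Cov}(U,V)=E[\operatorname{Cov}(U,V\mid\mathcal H)].$$

Given $\mathcal H$, regard $U$ and $V$ as functions of the Gaussian vector

$$(F(r_1),\dots,F(r_d),\Delta F_1,\dots,\Delta F_{\lfloor nt\rfloor}).$$

Then $U$ involves only the $F(r_k)$ and the $\Delta F_i$ with $i\le m$, while $V$ involves only the $\Delta F_j$ with $j>m$. The derivative of $U$ with respect to $F(r_k)$ has modulus $|\alpha_k|$. By (3.1), the derivative of $U$ or $V$ with respect to $\Delta F_j$ has conditional $L^2$ norm at most $Cn^{-1/4}K_j$. Lemma 2.2 with $a=b=2$ gives

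$$|\operatorname{Cov}(U,V\mid\mathcal H)|\le Cn^{-1/4}\sum_{k=1}^d\sum_{j>m}K_j|E[F(r_k)\Delta F_j]|+Cn^{-1/2}\sum_{i\le m<j}K_iK_j|c_{ij}|.$$

By (2.3), the right-hand side has expectation at most $Cn^{-1/4}$. $\square$

PROPOSITION 3.4. *Suppose (1.3) holds. Then $B_n=\widetilde B_n+N_n$, where both processes have mean zero and, for all $0\le s<t$,*

$$\limsup_{n\to\infty}E\sup_{s\le u\le t}|\widetilde B_n(u)-\widetilde B_n(s)|^4\le C(t-s)^2,\qquad\lim_{n\to\infty}E\sup_{u\le t}N_n(u)^2=0. \tag{3.3}$$

PROOF. Choose $\varepsilon_n\to0$ so slowly that (1.3) holds with $\varepsilon=\varepsilon_n$ for every $T$. Write

$$Y_j=E[Y_j\mid F]+\eta_j+\zeta_j,$$

where $\eta_j$ and $\zeta_j$ are obtained from $Y_j1_{\{|Y_j|\le\varepsilon_n\}}$ and $Y_j1_{\{|Y_j|>\varepsilon_n\}}$ by subtracting their conditional means given $F$. Summing over $j\le nt$ gives $B_n=A_n+M_n+N_n$, and we take $\widetilde B_n=A_n+M_n$. (For nonrandom $h_j$, only $A_n$ is present.) Let $J$ be the set of integers in $(ns,nt]$, and take $n$ large enough that $J$ is nonempty.

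We first estimate $A_n$. We have $E[Y_j\mid F]=\bar g_j(\Delta F_j)$, where $\bar g_j(x)=Eg_j(x)$. By dominated convergence, $\bar g_j$ is $C^1$ with a derivative of polynomial growth, and (3.1) gives $\|\bar g_j'(\Delta F_j)\|_4\le Cn^{-1/4}$. For a finite set $I$, let $S=\sum_{j\in I}\bar g_j(\Delta F_j)$. Since $ES=0$, Lemma 2.2, Hölder's inequality and (2.2) give

$$ES^4=\operatorname{Cov}(S,S^3)\le\sum_{i,j\in I}|c_{ij}|\,\|\bar g_i'(\Delta F_i)\|_4\,\|3S^2\bar g_j'(\Delta F_j)\|_{4/3}\le C\,\frac{|I|}{n}\,\|S\|_4^2.$$

Hence $ES^4\le C(|I|/n)^2$.

Now choose $m$ with $|J|\le2^m<2|J|$. For each $0\le\ell\le m$, cut the $2^m$ integers following $\lfloor ns\rfloor$ into $2^{m-\ell}$ blocks of length $2^\ell$. Every initial segment of $J$ is a disjoint union of such blocks, at most one of each length. At each length, bound the largest fourth power of a block sum by the sum of these fourth powers. This yields

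$$\Big\|\sup_{s\le u\le t}|A_n(u)-A_n(s)|\Big\|_4\le C\sum_{\ell=0}^m\Big(2^{m-\ell}\,\frac{4^\ell}{n^2}\Big)^{1/4}\le C\Big(\frac{|J|}{n}\Big)^{1/2}.$$

Given $F$, the $\eta_j$ are independent and centered, are bounded by $2\varepsilon_n$, and have variances at most $v_j$. Apply Doob's inequality conditionally on $F$ and expand the fourth power. By (3.2),

$$E\sup_{s\le u\le t}|M_n(u)-M_n(s)|^4\le CE\Big[\Big(\sum_{j\in J}v_j\Big)^2+\varepsilon_n^2\sum_{j\in J}v_j\Big]\le C\Big(\frac{|J|}n\Big)^2+C\varepsilon_n^2\frac{|J|}n.$$

Since $|J|/n\to t-s$, the first half of (3.3) follows. The $\zeta_j$ are also independent and centered given $F$, so Doob's inequality gives

$$E\sup_{u\le t}N_n(u)^2\le4\sum_{j\le nt}E[Y_j^2\,1_{\{|Y_j|>\varepsilon_n\}}]\to0.\qquad\square$$

THEOREM 3.5. *Let $\{h_j\}$ satisfy Assumption 3.1, and define $B_n$ by (1.1). If (1.2) and (1.3) hold, then $(F,B_n)\Rightarrow(F,\kappa B)$ in $D_{\mathbb R^2}[0,\infty)$, where $B$ is a standard Brownian motion independent of $F$.*

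PROOF. Let $w_T(x,\delta)=\sup\{|x(t)-x(s)|:s,t\le T,\ |t-s|\le\delta\}$. Applying (3.3) to the intervals $[k\delta,(k+1)\delta]$ with $k\le T/\delta$, we find that for each $\varepsilon>0$,

$$\limsup_{n\to\infty}P(w_T(B_n,\delta)>\varepsilon)\le C\varepsilon^{-4}(T/\delta+1)\delta^2.$$

This tends to zero with $\delta$. A sequence of càdlàg processes that start at zero and have this property for all $T$ and $\varepsilon$ is tight, and its limit points are continuous [9, Proposition VI.3.26]. Since $F$ is continuous, the criterion applies to the pair $(F,B_n)$.

Let $(F,X)$ be a limit point, and fix $0\le s<t$. Because the limit is continuous, all finite-dimensional distributions converge along the corresponding subsequence. By Lemma 3.3, the increment $X(t)-X(s)$ is independent of the pair $(F,X|_{[0,s]})$. By induction, $F$ and the increments of $X$ over any successive intervals are mutually independent.

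It remains to find the law of $X(t)-X(s)$. By (3.3) and (1.2), it is the limit in law of the centered variables $\widetilde B_n(t)-\widetilde B_n(s)$, which are bounded in $L^4$ and whose variances tend to $\kappa^2(t-s)$. It therefore has mean zero, variance $\kappa^2(t-s)$, and fourth moment at most $C(t-s)^2$.

Divide $[s,t]$ into $k$ equal parts. This writes $X(t)-X(s)$ as a sum of $k$ independent centered variables whose fourth moments add up to at most $C(t-s)^2/k$. Letting $k\to\infty$, Lyapunov's central limit theorem shows that $X(t)-X(s)$ is normal. (If $\kappa=0$, it is zero.) Thus every limit point has the law of $(F,\kappa B)$. $\square$

The invariance principle is now proved. The next result is not needed for it, but shows that (1.3) excludes no case in which the conclusion holds.

PROPOSITION 3.6. *If Assumption 3.1 and (1.2) hold, and $B_n\Rightarrow\kappa B$, then (1.3) holds.*

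PROOF. Fix $\varepsilon,T>0$, and let sums and unions run over $j\le nT$. Here $C$ may also depend on $T$. Put

$$G_j=\{|Y_j|>\varepsilon\},\qquad p_j=P(G_j\mid F),\qquad N=\sum\big(Y_j1_{G_j}-E[Y_j1_{G_j}\mid F]\big).$$

By conditional independence and (3.2), $EN^2\le\sum Ev_j\le C$.

Since $B$ is continuous, $P(\bigcup G_j)\to0$. Conditional independence also gives $1-\exp(-\sum p_j)\le P(\bigcup G_j\mid F)$, so $\sum p_j\to0$ in probability. Outside $\bigcup G_j$, the Cauchy–Schwarz inequality gives $N^2\le(\sum v_j)(\sum p_j)$. Hence $N\to0$ in probability.

The variables $B_n(T)^2$ converge in law to $\kappa^2B(T)^2$, and their means converge to its mean by (1.2). They are therefore uniformly integrable. By the Cauchy–Schwarz inequality, so are the products $B_n(T)N$, and consequently $E[B_n(T)N]\to0$. On the other hand, conditional independence gives

$$E[B_n(T)N]=\sum E[Y_j^21_{G_j}]-\sum E\big[E[Y_j\mid F]\,E[Y_j1_{G_j}\mid F]\big].$$

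The last sum has absolute value at most $\varepsilon^{-1}\sum Ev_j^{3/2}\le C\varepsilon^{-1}n^{-1/2}$. So the first sum tends to zero, which is (1.3). $\square$

**4. Examples.**

4.1. *When the Lindeberg condition is automatic.*

PROPOSITION 4.1. *Under Assumption 3.1, condition (1.3) holds whenever $\{K_j^2\}$ is uniformly integrable. In particular, it holds if the $h_j$ are nonrandom, if they are identically distributed, or if $\sup_jEK_j^{2+\delta}<\infty$ for some $\delta>0$.*

PROOF. By (3.1), $nY_j^2\le K_j^2(1+|X_j|)^{2q}$. Since $X_j$ is standard normal and independent of $K_j$, these variables are uniformly integrable over all $j$ and $n$. The sum in (1.3) is at most $T\sup_jE[nY_j^2\,1_{\{nY_j^2>n\varepsilon^2\}}]$, which tends to zero. $\square$

4.2. *A counterexample without the Lindeberg condition.*

PROPOSITION 4.2. *Let $\xi_j$ be independent of one another and of $W$, with $P(\xi_j=2^j)=P(\xi_j=-2^j)=4^{-j}/2$ and $\xi_j=0$ otherwise. The functions $h_j(x)=\xi_jx$ satisfy all the hypotheses of [18, Theorem 3.8] with $\kappa^2=2/\pi$, but $E\sup_{t\ge0}|B_n(t)|\to0$.*

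PROOF. We have $E\xi_j=0$ and $E\xi_j^2=1$. So $h_j$ is centered, and conditions (i) and (ii) of Remark 3.2 hold with $L_j=0$ and $L=1$, including (ii) for $i=j$. The variables $Y_j=\sigma_j^2\xi_jX_j$ are uncorrelated. By (2.4),

$$E|B_n(t)-B_n(s)|^2=\sum_{ns<j\le nt}\frac{(2-\gamma_{2j-1})^2}{2\pi n}\to\frac2\pi(t-s).$$

However, $E|\xi_j|=2^{-j}$, so $E\sup_t|B_n(t)|\le\sum_j\sigma_j^22^{-j}\le n^{-1/2}$. $\square$

The gap in the original argument occurs in [18, Corollary 3.4]. There, a lemma proved for four independent functions is applied to $h_{k_1},\dots,h_{k_4}$, whose indices may coincide. The resulting bound [18, Proposition 3.5] contains the estimate $EY_j^4\le Cn^{-2}$. That estimate implies (1.3), and it fails in the example above.

4.3. *The alternating quadratic variation.* We close by recovering the principal application, [18, Proposition 4.7].

COROLLARY 4.3. *Let $Q_n(t)=\sum_{j\le nt}(-1)^j\Delta F_j^2$. Then $(F,Q_n)\Rightarrow(F,\kappa B)$, where $B$ is a standard Brownian motion independent of $F$ and*

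$$\kappa^2=\frac4\pi+\frac2\pi\sum_{k\ge1}(-1)^k\gamma_k^2.$$

PROOF. Take $h_j(x)=(-1)^j(x^2-1)$. Assumption 3.1 holds, and (1.3) follows from Proposition 4.1. Since $\operatorname{Cov}(\Delta F_i^2,\Delta F_j^2)=2c_{ij}^2$, equation (2.4) gives

$$E|B_n(t)-B_n(s)|^2=\frac1{\pi n}\sum_{ns<i,j\le nt}(-1)^{i-j}(\gamma_{i+j-1}+\gamma_{|i-j|})^2.$$

By telescoping, $\sum_{i\le nt}\sum_{j\ge1}\gamma_{i+j-1}\le\sqrt{nt}$, so the terms involving $\gamma_{i+j-1}$ contribute $O(n^{-1/2})$. The remaining terms converge to $\kappa^2(t-s)$ by dominated convergence. Thus Theorem 3.5 applies. Finally, (2.4) shows that for all $t$,

$$|Q_n(t)-B_n(t)|=\Big|\sum_{j\le nt}(-1)^j\sigma_j^2\Big|\le3(2\pi n)^{-1/2}.\qquad\square$$
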